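# The BCS critical temperature in a homogeneous magnetic field: a sharp smooth transition and the full Helfand–Werthamer curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linearized BCS theory in a weak homogeneous magnetic field $B$ in three dimensions. For a fixed interaction we prove that a single temperature $T_c(B)$ separates instability from stability on all of $(0,\infty)$, and that $T_c(B)=T_c-c_0B+O(B^2)$. The zero-field ground state may be degenerate. If it is simple, $T_c(B)$ is $C^\infty$ up to $B=0$. At weak coupling we derive the entire Helfand–Werthamer curve for the upper critical field, with uniform relative error. It holds down to temperatures of order $B^3$, up to logarithms, and this exponent is sharp.

## 1. Results

### 1.1 Setting and previous work

Let $\mathbf B=Be_3$ and $h=(-i\nabla+\frac12\mathbf B\wedge x)^2-\mu$, and let $V\ge0$ be radial. Put
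$$
\Xi_T(E,E')=\frac{\tanh\frac E{2T}+\tanh\frac{E'}{2T}}{E+E'}\in\Big(0,\frac1{2T}\Big],\qquad \chi_T(E)=\Xi_T(E,E).
$$
With $r=x-y$ and $D=-i\nabla_r$, define
$$
K_{T,B}=V(r)^{1/2}\,\Xi_T(h_x,h_y)\,V(r)^{1/2},\qquad K_T=V^{1/2}\chi_T(D^2-\mu)V^{1/2}.
$$
The first operator acts on symmetric functions in $L^2(\mathbb R^3\times\mathbb R^3)$, the second on $\mathfrak h=L^2_{\rm even}(\mathbb R^3)$. Write $\Lambda(T,B)=\|K_{T,B}\|$ and $\Lambda(T)=\|K_T\|$. The normal state for the interaction $\lambda V$ is *stable* if $\lambda\Lambda(T,B)<1$ and *unstable* if $\lambda\Lambda(T,B)>1$.

**Hypothesis (A).** We have $\lambda=1$, $(1+|r|)V\in L^\infty$, and $\Lambda(T_c)=1$ for some $T_c>0$. Moreover $K_{T_c}\le1$ on odd functions too.

The last condition says that $T_c$ is the critical temperature of [HHSS], which is defined on all of $L^2(\mathbb R^3)$. It is implicit in [FHL], where §7.3 applies $K_{T_c}\le 1$ to functions that are not even.

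The best previous results known to me are the following.

* Frank, Hainzl and Langmann [FHL, Theorem 4] assume in addition that the eigenvalue $1$ of $K_{T_c}$ is simple. For fixed $T_1>0$ and small $B$ they prove instability for $T_1\le T<T_c-c_0B-CB^2$, and positivity of $1-K_{T,B}$ for $T\ge T_c-c_0B+CB^{5/4}$. They leave open the window in between, the limit $T\to0$, and uniformity at weak coupling.
* Deuchert, Hainzl and Maier [DHM1, Theorem 2] obtain the same shift for the nonlinear periodic functional, with errors $B^{3/2}$ and $B^{13/12}$. They also need $T\ge T_1$. General external fields are treated in [DHM2].
* For a two-dimensional model, Chenn and Sigal [CS] prove low-temperature instability for long-range potentials. They conjecture that the thresholds for stability and instability coincide.

The upper critical field away from $T_c$ was computed non-rigorously by Helfand and Werthamer [HW], as part of what is now called WHH theory. Corrections due to Landau quantization were predicted in [GG]; see also [RT]. I know of no earlier proof of either prediction.

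### 1.2 Fixed interaction

**Theorem 1.** Assume (A). There is $B_0>0$ such that for each $0<B\le B_0$ there is $T_c(B)$ with
$$
\operatorname{sign}\big(\Lambda(T,B)-1\big)=\operatorname{sign}\big(T_c(B)-T\big)\qquad\text{for all }T>0 .
$$
It satisfies $T_c(B)=T_c-c_0B+O(B^2)$, with $c_0$ given by (3.6).

If the eigenvalue $1$ of $K_{T_c}$ is simple, then $c_0>0$ is the constant of [FHL], and $T_c(\cdot)\in C^\infty([0,B_0])$. In particular, $T_c(B)$ then has an asymptotic expansion to all orders in $B$.

### 1.3 Weak coupling

Now let $\mu>0$. By scaling we take $\mu=1$. Let $j_l$ be the spherical Bessel functions and $v_l=\int V(r)j_l(|r|)^2dr$.

**Hypothesis (B).** We have $\mu=1$, $V(r)\le C(1+|r|)^{-5}$, and $v_0>v_l$ for all even $l\ge2$.

This is the $s$-wave condition. It holds, for example, for every bounded $V\ne0$ supported in the unit ball. Nothing is assumed about odd $l$.

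Put $\nu=v_0/(2\pi^2)$ and
$$
W(b)=\int_0^\infty\frac{\pi\,dz}{\sinh\pi z}\int_0^1\Big(1-e^{-bz^2(1-u^2)/2}\Big)du .
$$
This is an increasing bijection of $[0,\infty)$.

**Theorem 2.** Assume (B). There are $\delta_0,c,C>0$ such that the following holds for $0<T,B\le\delta_0$. Set
$$
b=\frac B{T^2},\qquad \ell=-\ln\max(T,\sqrt B),\qquad \eta=\frac{(\ln \ell)^2}{\ell},\qquad \mathcal R=\Lambda(T,B)-\Lambda(T)+\nu W(b).
$$
Then
$$
-C\eta\ \le\ \frac{\mathcal R}{\min(1,b)}\ \le\ C\Big(\eta+\sqrt{B^3/T}\Big).\tag{1.1}
$$
The last term is sharp: if $1/B$ is an odd integer and $T\le B$, then
$$
\mathcal R\ge c\sqrt{B^3/T}-C\eta.\tag{1.2}
$$

For small $\lambda$ define $T_c=T_c(\lambda)$ by $\lambda\Lambda(T_c)=1$. The Helfand–Werthamer field is defined by
$$
W\big(B_{\rm HW}(T)/T^2\big)=\ln(T_c/T)\quad(T<T_c),\qquad B_{\rm HW}(T)=0\quad (T\ge T_c).
$$

**Theorem 3.** Assume (B). There are $c,C>0$ such that for all small $\lambda$, with $\delta=C\lambda(\ln\lambda)^2$, and all $T,B>0$:

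* (a) If $B\le(1-\delta)B_{\rm HW}(T)$, the normal state is unstable.
* (b) If $B\ge(1+\delta)B_{\rm HW}(T)$ and $T\ge\lambda^{-2}B^3$, it is stable.
* (c) If $B\le\delta_0$, $1/B$ is an odd integer and $T\le c\lambda^2B^3$, it is unstable.

Thus the upper critical field is $B_{\rm HW}(T)\,(1+O(\lambda\ln^2\lambda))$, uniformly for $C\lambda^{-2}T_c^6\le T<T_c$. Since $\lambda\asymp1/\ln(1/T_c)$, part (c) shows that the temperature restriction in (b) is optimal up to logarithms.

By §4.1, with $\gamma$ Euler's constant,
$$
B_{\rm HW}(0+)=\frac{\pi^2e^{2-\gamma}}8T_c^2,\qquad B_{\rm HW}'(T_c-)=-\frac{6\pi^2}{7\zeta(3)}T_c .
$$
This gives the classical ratio $B_{\rm HW}(0+)/(T_c|B'_{\rm HW}(T_c-)|)=0.727\ldots$. The uniformity as $T\uparrow T_c$ settles the question raised at the end of [FHL, Appendix A].

**Corollary 4.** The normal state does not minimize the nonlinear periodic BCS functional of [DHM1] in the following cases: for all $0<T<T_c(B)$ in the simple case of Theorem 1, and in cases (a) and (c) of Theorem 3.

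This sharpens [DHM1, Theorem 2(a)] and removes its lower bound on $T$. I make no new claim about nonlinear stability.

Throughout, constants depend only on $V$ and $\mu$ unless other parameters have been fixed. We write $\langle x\rangle=(1+x^2)^{1/2}$ and $x_\perp=(x_1,x_2)$.

## 2. Preliminaries

We start from the representation derived in [FHL, §§2–3]. Let $g_{\omega,B}=(h-i\omega)^{-1}(\cdot,0)$ for $\omega>0$. This function is even and invariant under rotations about $e_3$. On such functions $h$ acts as $H_B=-\Delta+B^2x_\perp^2/4-\mu$. Hence
$$
g_{\omega,0}=\frac{e^{i\kappa|x|}}{4\pi|x|},\qquad g_{\omega,B}-g_{\omega,0}=-\frac{B^2}4(H_B-i\omega)^{-1}x_\perp^2g_{\omega,0},\tag{2.1}
$$
where $\kappa=\kappa_1+i\kappa_2=\sqrt{\mu+i\omega}$ and $\kappa_2>0$.

With $\omega_n=\pi(2n+1)T$, put
$$
\Gamma_{T,B}(Z,\rho)=4T\sum_{n\ge0}\operatorname{Re}\Big[g_{\omega_n,B}(Z+\tfrac\rho2)\,\overline{g_{\omega_n,B}(Z-\tfrac\rho2)}\Big].
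$$
This is even in $Z$ and in $\rho$. Let $k_{T,B}(Z)$ be the self-adjoint operator on $\mathfrak h$ with kernel
$$
V^{1/2}(r)\,\Gamma_{T,B}(Z,r-r')\,e^{iB(r\wedge r')_3/4}\,V^{1/2}(r').
$$
With $X=(x+y)/2$ and $\Pi=-i\nabla_X+\mathbf B\wedge X$, the representation reads
$$
K_{T,B}=\int_{\mathbb R^3}k_{T,B}(Z)\otimes\cos(Z\cdot\Pi)\,dZ.\tag{2.2}
$$

Suppose the kernel of an operator $k(Z)$ is bounded by $a(r)|f_1(Z+\frac\rho2)f_2(Z-\frac\rho2)|a(r')$, where $\rho=r-r'$. Young's inequality and Cauchy–Schwarz give, respectively,
$$
\int\langle Z\rangle^m\|k(Z)\|\,dZ\le C_m\|a\|_\infty^2\|\langle x\rangle^mf_1\|_1\|\langle x\rangle^mf_2\|_1,\tag{2.3}
$$
$$
\Big\|\int k(Z)\otimes\cos(Z\cdot\Pi)\,dZ\Big\|\le\|a\|_2^2\|f_1\|_2\|f_2\|_2.\tag{2.4}
$$
We also use
$$
|e^{iB(r\wedge r')_3/4}-1|\le B|r|^{1/2}|\rho||r'|^{1/2}.\tag{2.5}
$$

**Lemma 5.** For every $m$, the map $(T,B)\mapsto\Gamma_{T,B}$ is even in $B$ and $C^\infty$ from $(0,\infty)\times[-1,1]$ to $L^1(\langle Z\rangle^m\langle\rho\rangle^m\,dZ\,d\rho)$.

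*Proof.* Let $\omega$ be bounded below by a fixed positive number. We use the Combes–Thomas argument. Take $w=(\varrho^2+x^2)^{m/2}$, truncated at a large height, with $\varrho$ so large that $|\nabla w|\le aw$. For $u=w(H_B-i\omega)^{-1}f$, the real and imaginary parts of the quadratic form give
$$
\|\nabla u\|^2\le(|\mu|+a^2)\|u\|^2+\|u\|\|wf\|,\qquad \omega\|u\|^2\le2a\|u\|\|\nabla u\|+\|u\|\|wf\|.
$$
For small $a$ this yields $\|\langle x\rangle^m(H_B-i\omega)^{-1}\langle x\rangle^{-m}\|\lesssim1/\omega$.

The functions $(\omega\partial_\omega)^lg_{\omega,0}$ have weighted $L^2$ norms $O(1)$ and weighted $L^1$ norms $O(1/\omega)$. Differentiate (2.1), and bound weighted $L^1$ norms by higher weighted $L^2$ norms. This gives
$$
\|\langle x\rangle^m\partial_B^j(\omega\partial_\omega)^lg_{\omega,B}\|_1\lesssim1/\omega .
$$
So every derivative of the $n$-th term of $\Gamma$ is $O(\omega_n^{-2})$, which is summable. ∎

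**Fibers.** Put $\varepsilon=\sqrt B$. By the Stone–von Neumann theorem we may write, up to multiplicity, $\Pi=(\varepsilon Q_1,\varepsilon Q_2,p)$. Here $p\in\mathbb R$, and the $Q_j$ act on $L^2(\mathbb R)$ with
$$
[Q_1,Q_2]=-2i,\qquad Q_1^2+Q_2^2=4N+2.
$$
The number operator $N$ has eigenvectors $|0\rangle,|1\rangle,\dots$.

Formula (2.2) defines fiber operators $K(T,\varepsilon,p)$ on $\mathfrak h\otimes L^2(\mathbb R)$, also for $\varepsilon\le0$. They are norm continuous in $p$, so $\Lambda(T,B)=\sup_p\|K(T,\varepsilon,p)\|$. Moreover
$$
K(T,\varepsilon,p)=V^{1/2}\Xi_T(h_+,h_-)V^{1/2},\qquad h_\pm=(\tilde\pi\pm\Pi/2)^2-\mu,\qquad \tilde\pi=D+\tfrac14\mathbf B\wedge r .
$$
By rotation symmetry these operators commute with $J=N+\mathcal L_3$, where $\mathcal L_3=(r\wedge D)_3$.

We write $\tilde K$ for (2.2) with $k_{T,B}$ replaced by $k_{T,0}$ and $\Pi$ unchanged. Finally, we use the standard oscillator formulas
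$$
\langle0|e^{-i\varepsilon Y\cdot Q}|0\rangle=e^{-BY^2/2},\qquad \int_{\mathbb R^2}e^{-\alpha Y^2}e^{-i\varepsilon Y\cdot Q}dY=\pi\frac{(\alpha-B/2)^N}{(\alpha+B/2)^{N+1}}\quad(\alpha>0).\tag{2.6}
$$
The second is the Laplace transform of the Laguerre formula in [FHL, §7.4].

## 3. Proof of Theorem 1

Let $\tau=T-T_c$, $T_2=2T_c+\|V\|_\infty$ and $I=[T_c/2,T_2]$. Let $P$ project onto the finite-dimensional space $\mathfrak e=\ker(1-K_{T_c})\subset\mathfrak h$. Lemma 5 and (2.5) give $\|K-\tilde K\|\lesssim B$ for $T\in I$.

### Step 1. The symbol

For $q\in\mathbb R^3$ put $E_\pm=(D\pm q/2)^2-\mu$ and
$$
\sigma_T(q)=\int k_{T,0}(Z)\cos(Z\cdot q)\,dZ=V^{1/2}\Xi_T(E_+,E_-)V^{1/2}.
$$
We keep the remainder in an inequality from [FHL, §7.2]:
$$
\Xi_T(E_+,E_-)=\frac{\chi_T(E_+)+\chi_T(E_-)}2-d(D,q),\qquad d=-\frac{(E_+-E_-)(\chi_T(E_+)-\chi_T(E_-))}{2(E_++E_-)}.
$$
Since $\chi_T$ is strictly decreasing in $|E|$, we have $d(\cdot,q)>0$ almost everywhere for $q\neq0$. On $L^2(\mathbb R^3)$ the operators $V^{1/2}\chi_T(E_\pm)V^{1/2}$ are unitarily equivalent to $K_T$. Therefore
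$$
\sigma_T(q)\le\|K_T\|_{L^2(\mathbb R^3)}-V^{1/2}d(D,q)V^{1/2}.\tag{3.1}
$$

Write $\sigma=\sigma_{T_c}$. By compactness and (3.1), $\|\sigma(q)\|<1$ for $q\ne0$. Also $\|\sigma(q)\|\to0$ as $|q|\to\infty$, because $E_++E_-\ge q^2/2-2\mu$.

Suppose that $1-\|\sigma(q_j)\|=o(q_j^2)$ along a sequence $q_j\to0$ with $q_j/|q_j|\to\theta$. A subsequence of normalized top eigenvectors converges to some $\varphi\in\mathfrak e$, and $V^{1/2}\varphi\neq0$. With $E=k^2-\mu$,
$$
d(k,q_j)/q_j^2\to-(k\cdot\theta)^2\chi_{T_c}'(E)/E>0\quad\text{for a.e. }k.
$$
Fatou's lemma then contradicts (3.1). Hence $1-\sigma(q)\ge c(1-e^{-q^2})$.

By Lemma 5 we also have $1-\sigma(q)\ge cP^\perp-C(1-e^{-q^2})$. A convex combination of the two bounds gives
$$
1-\sigma(q)\ge c\,(P^\perp+1-e^{-q^2}).\tag{3.2}
$$

### Step 2. An operator inequality

We use anti-Wick quantization. Add an oscillator with $[Q_1',Q_2']=2i$ and vacuum $|0'\rangle$, and put $\Pi'=(\varepsilon Q_1',\varepsilon Q_2',0)$. The components of $\Pi+\Pi'$ commute, so the map
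$$
\operatorname{Op}(a)=\langle0'|a(\Pi+\Pi')|0'\rangle
$$
preserves inequalities between operator-valued symbols. By (2.6), for $B\le1/4$,
$$
\operatorname{Op}(\cos Z\cdot q)=e^{-BZ_\perp^2/2}\cos Z\cdot\Pi,\qquad \operatorname{Op}(e^{-q^2})=e^{-p^2}(1+4B)^{-N-1}\le e^{-\Pi^2/2}.
$$
Thus $K=\operatorname{Op}(\sigma_T)+O(B)$ for $T\in I$, and (3.2) yields
$$
1-K(T,\varepsilon,p)\ge c\,(P^\perp+1-e^{-\Pi^2/2})-C(B+|\tau|).\tag{3.3}
$$

### Step 3. Temperatures away from $T_c$

For $T\ge T_2$ we have $\Lambda(T,B)\le\|V\|_\infty/(2T)<1$.

Let $T_c\le T\le T_2$, and put $d_0(k)=\min_{T\in I}(-\partial_T\chi_T(k^2-\mu))>0$. On $L^2(\mathbb R^3)$,
$$
1-K_T\ge\frac\tau{T_2}\Big[1-K_{T_c}+T_2V^{1/2}d_0(D)V^{1/2}\Big]\ge c\tau,
$$
because the bracket is nonnegative, injective, and a compact perturbation of $1$. By (3.1) and Step 2, $\Lambda(T,B)\le1-c\tau+CB$.

Next take a normalized $\varphi\in\mathfrak e$ and put $\Phi=\varphi\otimes|0\rangle$. For $T_c/2\le T\le T_c$,
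$$
\langle\Phi,K(T,\varepsilon,0)\Phi\rangle\ge\langle\varphi,K_T\varphi\rangle-CB\ge1+c|\tau|-CB.
$$

For all $T\le T_c/2$ we have $\Xi_T\ge f:=\Xi_{T_c/2}\,1_{\{EE'>0\}}$. The function $f$ is bounded, lower semicontinuous and independent of $T$. At $p=0$ and as $\varepsilon\to0$, the commuting operators $h_\pm$ converge to $D^2-\mu$ on Schwartz functions, hence in the strong resolvent sense. So their joint spectral measure in the vector $V^{1/2}\Phi$ converges weakly, and
$$
\liminf_{\varepsilon\to0}\ \inf_{T\le T_c/2}\langle\Phi,K(T,\varepsilon,0)\Phi\rangle\ge\langle\varphi,K_{T_c/2}\varphi\rangle>1 .
$$

It remains to treat the window $|\tau|\le C_1B$, where $C_1$ is any sufficiently large constant.

### Step 4. The Schur complement is smooth

By (3.3), $R=(1-P^\perp KP^\perp)^{-1}$ is uniformly bounded for small $\tau$ and $\varepsilon$. On $\mathfrak e\otimes L^2(\mathbb R)$ define
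$$
S(T,\varepsilon,p)=P-PKP-PKP^\perp RP^\perp KP .
$$
Then $1-\Lambda(T,B)$ has the same sign as $\inf_p\inf\operatorname{spec}S$. The form $\langle\psi,S\psi\rangle$ is the minimum of the form of $1-K$ over $\psi+\operatorname{ran}P^\perp$. So (3.3) gives
$$
S\ge c\,(1-e^{-\Pi^2/2})-C(B+|\tau|).\tag{3.4}
$$

We obtain smoothness by a commutator argument in the style of Beals. Let $\mathcal D$ be the space of smooth vectors for the unitaries $U=e^{i\xi|r|+iY\cdot Q}$, where $(\xi,Y)\in\mathbb R\times\mathbb R^2$. Let $\|\psi\|_m$ be the sum of the norms of all monomials of degree at most $m$ in $|r|,Q_1,Q_2$ applied to $\psi$.

Let $\mathcal A$ be the algebra of bounded operators $O$ for which $UOU^*$ is norm-$C^\infty$ in $(\xi,Y)$. It is closed under inversion. By Leibniz's rule its elements are bounded in each $\|\cdot\|_m$. The bounds involve only finitely many derivatives of $UOU^*$ and, for inverses, $\|O^{-1}\|$.

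Write
$$
K=\iint\Gamma_{T,\varepsilon^2}(Z,\rho)\,V^{1/2}\mathcal T_\rho V^{1/2}\otimes\cos(Z\cdot\Pi)\,dZ\,d\rho,\qquad (\mathcal T_\rho\varphi)(r)=e^{-i\varepsilon^2(r\wedge\rho)_3/4}\varphi(r-\rho).
$$
Conjugation by $U$ multiplies $\mathcal T_\rho$ by $e^{i\xi(|r|-|r-\rho|)}$. It multiplies $e^{\pm iZ\cdot\Pi}$ by a phase that is bilinear in $Y$ and $\varepsilon Z$. So $K\in\mathcal A$ with uniform bounds, by Lemma 5.

Derivatives in $\varepsilon$ and $p$ produce polynomials in $Z,\rho,r,Q$. Hence for $\psi\in\mathcal D$ the map $(T,\varepsilon,p)\mapsto K\psi$ is $C^\infty$ into $\mathcal D$, and $\|\partial^\alpha K\psi\|_m\lesssim\|\psi\|_{m+|\alpha|}$.

For $\varphi\in\mathfrak e$ and large $\varrho$ we have $\|K_{T_c}1_{|r|>\varrho}\|<1$ and
$$
\varphi=(1-K_{T_c}1_{|r|>\varrho})^{-1}K_{T_c}1_{|r|\le\varrho}\,\varphi .
$$
Thus $\varphi\otimes|N\rangle\in\mathcal D$ and $P\in\mathcal A$. Consequently $R\in\mathcal A$ with uniform bounds.

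For two parameter values, $R'-R=R'P^\perp(K'-K)P^\perp R$. This shows that $R\psi$ is continuous and differentiable into $\mathcal D$, with $\partial R=RP^\perp(\partial K)P^\perp R$. By induction it is $C^\infty$. Therefore all matrix elements of $S$ between vectors $\varphi\otimes|N\rangle$ are $C^\infty$ in $(T,\varepsilon,p)$.

### Step 5. Reduction to finite matrices

Define operators on $\mathfrak e$ by
$$
A=-P\,\partial_TK_T|_{T_c}P>0,\qquad G_0=-\tfrac12PV^{1/2}\mathcal L_3\chi_{T_c}'(D^2-\mu)V^{1/2}P,\qquad G_{ij}=-\tfrac12P\,\partial_i\partial_j\sigma(0)P .
$$
Put $\mathcal H(p)=G_0+\sum_{i,j=1}^3G_{ij}Q_iQ_j$, where $Q_3=p$.

The spaces $\mathcal X_j=\ker(J-j)\cap\operatorname{ran}P$ reduce $S$, $A$ and $\mathcal H(p)$. Since $\mathcal L_3$ is bounded on $\mathfrak e$, we have $|N-j|\le C$ on $\mathcal X_j$. So each $\mathcal X_j$ is finite-dimensional, and it is trivial for $j<-C$.

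The operator $K$ is even under $(\varepsilon,p)\to(-\varepsilon,-p)$. In particular $P^\perp KP=O(|\tau|+B+p^2)$ on each fixed $\mathcal X_j$. Taylor's theorem gives, on that space,
$$
S=\tau A+B\,\mathcal H(p/\varepsilon)+O\big((|\tau|+B+p^2)^2\big).\tag{3.5}
$$
The term $G_0$ comes from the phase in $k_{T,B}$: multiplying the kernel of $\chi_T(D^2-\mu)$ by $\frac i4(r\wedge r')_3$ gives the kernel of $\frac12\mathcal L_3\chi_T'(D^2-\mu)$.

In (3.4) take $\tau=0$, replace $p$ by $\varepsilon p$, divide by $B$ and let $B\to0$. This gives $\mathcal H(p)\ge c(N+p^2)-C$. Hence
$$
c_0:=\min_{j,\,p}\ \min\operatorname{spec}\big(A^{-1/2}\mathcal H(p)A^{-1/2}|_{\mathcal X_j}\big)\tag{3.6}
$$
exists.

Enlarge $C_1$ so that $C_1>|c_0|+1$. By (3.4) we can choose $j_0,p_0$ such that, in the window and for small $B$, we have $S\ge B$ on $\mathcal X_j$ whenever $j>j_0$ or $|p|>p_0\varepsilon$. We also arrange that (3.6) is attained with $j\le j_0$ and $|p|\le p_0$.

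Let $m(T)$ be the least eigenvalue of $A^{-1/2}SA^{-1/2}$ over $j\le j_0$ and $|p|\le p_0\varepsilon$. On these sectors $\partial_TS=A+o(1)>0$, so $m$ is continuous and strictly increasing. By (3.5),
$$
m(T)=\tau+c_0B+O(B^2).
$$
Its unique zero in the window is $T_c(B)$. Together with Step 3, this proves the first part of the theorem.

### Step 6. The simple case

If $\dim\mathfrak e=1$, the eigenfunction is radial. Then $G_0=0$ and $G_{ij}=G\delta_{ij}$, and $G>0$ by the lower bound on $\mathcal H$. So $c_0=2G/A$. This is the constant $2T_c\Lambda_0/\Lambda_2$ computed in [FHL, §§5–6].

On $\mathcal X_N$ the operator $S$ is a number $s_N(T,\varepsilon,p)$. For $1\le N\le j_0$ and $|p|\le p_0\varepsilon$, (3.5) gives $s_N(T,\varepsilon,p)>s_0(T,\varepsilon,0)$.

Conjugation by $(-1)^N$ shows that $s_0$ is even in $\varepsilon$, hence also in $p$. Since $\partial_p^2s_0=2G+o(1)>0$, its minimum over $|p|\le p_0\varepsilon$ is at $p=0$. Therefore $T_c(B)$ solves
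$$
s_0(T,\varepsilon,0)=0 .
$$
By the implicit function theorem it is a smooth even function of $\varepsilon$. By Whitney's theorem [W], such a function is a smooth function of $\varepsilon^2=B$. ∎

## 4. Weak coupling: the semiclassical range

From now on assume (B). Let $T$ be small and $L=\ln(1/T)$. We write $d\theta$ for the normalized measure on $\mathbb S^2$.

### 4.1 The function $W$

Put
$$
F_M(x)=\sum_{n=0}^{M-1}\frac2{2n+1}\,\frac{x^2}{x^2+\pi^2(2n+1)^2}=2\pi\sum_{n=0}^{M-1}\int_0^\infty e^{-\pi(2n+1)z}(1-\cos zx)\,dz,
$$
and $F=F_\infty$. Let $\mathsf Y=|\theta_\perp|\,\xi$, where $\theta$ is uniform on $\mathbb S^2$ and $\xi$ is an independent standard Gaussian. Then $W(b)=\mathbb E F(\sqrt b\,\mathsf Y)$. Define $W_M(b)=\mathbb E F_M(\sqrt b\,\mathsf Y)$.

Directly from the series,
$$
\min(1,x^2)\lesssim F_M(x)\lesssim\ln(2M),\qquad F_M(x)\gtrsim\ln\min(M,|x|),\qquad F(x)-F_M(x)\lesssim x^2/M^2 .
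$$
Also $xF'(x)\asymp\min(1,x^2)$. Hence
$$
bW'(b)\asymp\min(1,b),\qquad W(b)\asymp\ln(1+b),\qquad W'(0)=\frac{7\zeta(3)}{6\pi^2}.\tag{4.1}
$$

In terms of the digamma function $\psi$, we have $F(x)=\operatorname{Re}\psi(\frac12+\frac{ix}{2\pi})-\psi(\frac12)$. So $F(x)-\ln(2e^\gamma|x|/\pi)$ is integrable on $\mathbb R$. The variable $\mathsf Y$ has a bounded density, and $\mathbb E\ln|\mathsf Y|=\frac12(\ln2-\gamma)-1$. Therefore
$$
W(b)=\tfrac12\ln(b/b_0)+O(b^{-1/2}),\qquad b_0=\pi^2e^{2-\gamma}/8.\tag{4.2}
$$

**Lemma 6.** We have $\int F_M(\theta\cdot\Pi/T)\,d\theta\ge W_M(b)$, with equality in the state $|0\rangle$ at $p=0$.

*Proof.* The left side equals
$$
\frac T2\sum_{n<M}\int\frac{e^{-\omega_n|Z|}}{Z^2}\,(1-\cos Z\cdot\Pi)\,dZ .
$$
The function $t\mapsto e^{-\omega\sqrt t}/t$ is completely monotone. By Bernstein's theorem, $e^{-\omega|Z|}/Z^2$ is a positive mixture of Gaussians $e^{-\alpha Z^2}$. By (2.6), $\int e^{-\alpha Z^2}\cos(Z\cdot\Pi)\,dZ$ is largest at $N=0$, $p=0$, for every $\alpha$. In that state $\theta\cdot\Pi$ is a centered Gaussian of variance $B\theta_\perp^2$. ∎

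### 4.2 Zero field

This subsection follows the approach of [FHNS]. For $k\in\mathbb R^3$ put $a_k=V^{1/2}\cos(k\cdot r)$, and let
$$
\mathcal V_t=\frac1{2\pi^2}\int|a_{t\theta}\rangle\langle a_{t\theta}|\,d\theta .
$$
Expansion in spherical harmonics shows that the nonzero eigenvalues of $\mathcal V_1$ are $v_l/(2\pi^2)$ with $l$ even. The largest, $\nu$, is simple. Call its normalized eigenvector $\varphi_0$.

Since $|r|V\in L^1$, we have $\|\mathcal V_t-\mathcal V_1\|\lesssim|t-1|^{1/2}$. Thus
$$
\frac{dK_T}{dL}=\int_{-1}^\infty\frac{\sqrt{1+E}\ \mathcal V_{\sqrt{1+E}}}{4T\cosh^2(E/2T)}\,dE=\mathcal V_1+O(T^{1/2}),\qquad K_T=L\mathcal V_1+O(1).
$$

Consequently $\Lambda(T)=\nu L+O(1)$ is a simple eigenvalue with gap at least $c_1L$. Its normalized eigenvector $\varphi_T=\varphi_0+O(1/L)$ is radial. For every $\theta$,
$$
\nu_T:=\frac{|\langle a_\theta,\varphi_T\rangle|^2}{2\pi^2}=\langle\varphi_T,\mathcal V_1\varphi_T\rangle=\nu+O(L^{-2}).
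$$
By the Feynman–Hellmann formula, $d\Lambda/dL=\nu+O(L^{-2})$. Integrating, for small $T'$ and all $T<T'$,
$$
\Lambda(T)-\Lambda(T')=\nu\ln\frac{T'}T+O\Big(\frac{\min(1,\ln(T'/T))}{\ln(1/T')}\Big).\tag{4.3}
$$

### 4.3 Two approximations

**Lemma 7 (phase approximation).** If $B^2\le T^3$, then $\|K-\tilde K\|\lesssim B/T+B^2/T^3$.

*Proof.* We have $\kappa_2\asymp\min(\omega,\sqrt\omega)$ and
$$
\||x|^mg_{\omega,0}\|_2\asymp\kappa_2^{-m-1/2},\qquad \||x|^mg_{\omega,0}\|_1\asymp\kappa_2^{-m-2}.
$$
By (2.1), for $\omega\ge\pi T$,
$$
\|g_{\omega,B}-g_{\omega,0}\|_2\lesssim B^2\omega^{-1}\kappa_2^{-5/2}\lesssim\|g_{\omega,0}\|_2 .
$$
By (2.4), replacing $\Gamma_{T,B}$ by $\Gamma_{T,0}$ therefore costs at most $CTB^2\sum_n\omega_n^{-1}\kappa_2(\omega_n)^{-3}\lesssim B^2/T^3$.

To remove the phase, use (2.5), the inequality $|\rho|\le|Z+\frac\rho2|+|Z-\frac\rho2|$, and $a=(|r|V)^{1/2}$. By (2.4), the terms with $\omega_n\le1$ cost $CBT\sum\omega_n^{-2}\lesssim B/T$. By (2.3), the others cost $CBT\sum_{\omega_n>1}\omega_n^{-5/2}\lesssim B$. ∎

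In polar coordinates,
$$
\tilde K=K_T-\int\mathcal G(\theta,\theta\cdot\Pi)\,d\theta,\qquad \mathcal G(\theta,s)=4\pi\int_0^\infty k_{T,0}(z\theta)(1-\cos zs)z^2dz.\tag{4.4}
$$
For fixed $\theta$ only the single self-adjoint operator $\theta\cdot\Pi$ occurs. So inequalities for $\mathcal G(\theta,s)$ that hold for all real $s$ carry over to $\tilde K$ without commutator errors.

**Lemma 8.** Let $M_T=\#\{n\ge0:\omega_n\le1\}$ and $x=s/T$. Then
$$
\mathcal G(\theta,s)=\frac{F_{M_T}(x)}{2\pi^2}|a_\theta\rangle\langle a_\theta|+\mathcal E,\qquad \|\mathcal E\|\lesssim\min(1,T^{1/4}x^2).
$$

*Proof.* Let $Z=z\theta$, $d_\pm=|Z\pm\rho/2|$ and $\omega\le1$. Up to the factor $T/(4\pi^2)$, the corresponding term of $\Gamma_{T,0}$ is
$$
\frac{\cos(\kappa_1(d_+-d_-))\,e^{-\kappa_2(d_++d_-)}}{d_+d_-}=\frac{\cos(\theta\cdot\rho)\,e^{-\omega z}}{z^2}+f(Z,\rho),
$$
which defines $f$. On $\mathfrak h$ the kernel $V^{1/2}(r)\cos(\theta\cdot\rho)V^{1/2}(r')$ is $|a_\theta\rangle\langle a_\theta|$. So the first terms on the right sum to the stated main term.

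To bound $f$, note that $\kappa_1=1+O(\omega^2)$, $2\kappa_2=\omega+O(\omega^3)$ and $2\kappa_2\ge0.9\,\omega$. Also $2z\le d_++d_-\le2z+|\rho|$.

If $|\rho|\le z$, then $d_\pm=z\pm\theta\cdot\rho/2+O(\rho^2/z)$ and $d_\pm\ge z/2$. Hence
$$
|f|\lesssim\frac{e^{-0.9\omega z}}{z^2}\min\Big(1,\frac{\langle\rho\rangle^2}z+\omega|\rho|+\omega^3z\Big)\lesssim\frac{e^{-\omega z/2}}{z^2}\min\Big(1,\frac{\langle\rho\rangle^2}{z}\Big)\le\frac{e^{-\omega z/2}\langle\rho\rangle^{1/2}}{z^{9/4}}.
$$
If $|\rho|>z$, then $|f|\lesssim e^{-\omega z/2}z^{-1}(z^{-1}+d_+^{-1}+d_-^{-1})$. Splitting according to $d_\pm\ge z$ or $d_\pm<z$ gives
$$
\int_{|\rho|>z}\langle\rho\rangle^{-5}\big(z^{-2}+d_\pm^{-2}\big)\,d\rho\lesssim z^{-2}\langle z\rangle^{-2}.
$$

The squared Hilbert–Schmidt norm of $V^{1/2}(r)f(Z,r-r')V^{1/2}(r')$ is $\int(V*V)|f|^2d\rho$, and $V*V\lesssim\langle\rho\rangle^{-5}$. So this operator has norm $\lesssim e^{-\omega z/2}z^{-9/4}$.

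Let $k^{\rm rem}(Z)$ be the sum of these errors and of all terms with $\omega_n>1$. The latter are bounded by (2.3). We obtain
$$
\int\|k^{\rm rem}\|\,dZ\lesssim1+T\sum_{\omega_n\le1}\omega_n^{-3/4}\lesssim1,\qquad \int Z^2\|k^{\rm rem}\|\,dZ\lesssim1+T\sum_{\omega_n\le1}\omega_n^{-11/4}\lesssim T^{-7/4}.
$$
By rotation covariance, $\|k^{\rm rem}(Z)\|$ depends only on $|Z|$. Hence, for every $\theta$,
$$
\|\mathcal E\|\le\int\|k^{\rm rem}(Z)\|\min(2,Z^2s^2)\,dZ\lesssim\min(1,T^{1/4}x^2).\qquad∎
$$

### 4.4 The top of the spectrum

**Proposition 9.** Let $b\le L^2$ and $\Phi_T=\varphi_T\otimes|0\rangle$. Then both $\Lambda(T,B)$ and $\langle\Phi_T,K(T,\varepsilon,0)\Phi_T\rangle$ equal
$$
\Lambda(T)-\nu W(b)\Big(1+O\Big(\frac{\ln L}L\Big)\Big).
$$

*Proof.* By (4.1), $b\lesssim L^2W(b)$. The error in Lemma 7 is $O(bT(1+b))=O(TL^4W(b))$, so we may work with $\tilde K$.

By (4.4) and Lemmas 6 and 8, at $p=0$,
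$$
\langle\Phi_T,\tilde K\Phi_T\rangle\ge\Lambda(T)-\nu_TW(b)-CT^{1/4}b .
$$
This is the required lower bound.

For the upper bound let $P=|\varphi_T\rangle\langle\varphi_T|$ and $M=\lceil L^2\rceil\le M_T$. We claim that for all $\theta$ and $s=Tx$,
$$
\mathcal G(\theta,s)+c_1LP^\perp\ge\nu'F_M(x)P+\tfrac12c_1LP^\perp,\qquad \nu'=\nu-C\frac{\ln L}L.\tag{4.5}
$$
For $0<\beta<1$, Cauchy–Schwarz gives
$$
\frac1{2\pi^2}|a_\theta\rangle\langle a_\theta|\ge(1-\beta)\nu_TP-\frac C\beta P^\perp .
$$
So for any $0\le y\le F_{M_T}(x)$, Lemma 8 gives
$$
\mathcal G\ge\big((1-\beta)\nu_Ty-\|\mathcal E\|\big)P-C(y/\beta+1)P^\perp .
$$
There are two cases.

* If $|x|\le T^{-1/16}$, then $\|\mathcal E\|\lesssim T^{1/8}F_M(x)$. Take $y=F_M(x)\lesssim\ln L$ and $\beta=C'\ln L/L$ with $C'$ large.
* If $|x|>T^{-1/16}$, then $F_{M_T}(x)\gtrsim L$. Take $\beta=\frac12$ and $y=c'L$ with $c'$ small. The coefficient of $P$ is then of order $L$, which exceeds $\nu F_M(x)$.

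In both cases (4.5) follows for small $T$.

Now use $\Lambda(T)-K_T\ge c_1LP^\perp$, integrate (4.5) over $\theta$ with $s=\theta\cdot\Pi$, and apply Lemma 6. Since $W_M\lesssim\ln L$,
$$
\Lambda(T)-\tilde K\ge\min\big(\nu'W_M(b),\tfrac12c_1L\big)=\nu'W_M(b).
$$
Finally, $W(b)-W_M(b)\lesssim b/M^2\lesssim L^{-2}W(b)$. ∎

## 5. Low temperatures and the proof of Theorem 2

At lower temperatures we compare $\Xi_T$ with its value at a higher temperature, and control the difference using the exact Landau levels. Put
$$
u_t(E)=e^{-|E|/2t},\qquad f_t(E,E')=\frac{u_t(E)}{t+|E'|}+\frac{u_t(E')}{t+|E|}.
$$

**Lemma 10.** If $0<T\le t$, then $\Xi_T\ge\Xi_t-Cf_t$. If $t/2\le T\le t$, then $|\Xi_T-\Xi_t|\le Cf_t$.

*Proof.* Since $t+|E'|\le(t+|E+E'|)(1+|E|/t)$, we have
$$
\frac{e^{-|E|/t}+e^{-|E'|/t}}{t+|E+E'|}\lesssim f_t .
$$
If $|E+E'|\ge t$, both claims follow from $|\tanh\frac E{2T}-\tanh\frac E{2t}|\le2e^{-|E|/t}$.

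If $|E+E'|<t$, the mean value theorem gives $\Xi_T\lesssim t^{-1}e^{-|E|/t}$ for $T\in[t/2,t]$. Both claims follow, since $\Xi_T\ge0$ for every $T$. ∎

**Lemma 11.** For small $B$ and $0<t\le\sqrt B$,
$$
\|V^{1/2}f_t(h_x,h_y)V^{1/2}\|\lesssim\sqrt B+\sqrt{\frac{B^3}t}+\frac t{\sqrt B}\ln\frac{2\sqrt B}t .
$$
By strong continuity in $p$, the same bound holds on every fiber.

*Proof.* We work on all of $L^2(\mathbb R^6)$. By symmetry it suffices to treat the first summand of $f_t$.

*Density of states.* Let $E_n(k)=(2n+1)B+k^2-1$, $y_n=1-(2n+1)B$ and $I_n=\int_{\mathbb R} u_t(E_n(k))\,dk$. Then
$$
I_n\lesssim t(t+y_n)^{-1/2}\quad(y_n\ge0),\qquad I_n\lesssim t^{1/2}e^{-|y_n|/2t}\quad(y_n<0).
$$
The $y_n$ have spacing $2B$. Separate the terms with $|y_n|\le2B$ and compare the remaining sums with integrals. This gives
$$
B\sum_nI_n+B\sum_n\frac{I_n}{\sqrt{(n+1)B}}\lesssim t+B\sqrt t.\tag{5.1}
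$$

*The region $|E'|>\sqrt B$.* Here the summand is at most $B^{-1/2}u_t(E)$. Cauchy–Schwarz in $x$ gives
$$
|(u_t(h_x)^{1/2}\alpha)(x,y)|^2\le\frac B{4\pi^2}\sum_nI_n\ \|\alpha(\cdot,y)\|^2 .
$$
Multiply by $V(x-y)$ and integrate. By (5.1), this region contributes $\lesssim t/\sqrt B+\sqrt{Bt}$.

*A trace inequality.* In a fiber define the independent annihilation operators
$$
\mathsf a=\frac{Q_1-iQ_2}2,\qquad \mathsf c=\frac{\tilde\pi_1-i\tilde\pi_2}{\sqrt B}.
$$
Let $n_\pm$ be the number operators of $(\mathsf a\pm\mathsf c)/\sqrt2$. Then $h_\pm=E_{n_\pm}(D_3\pm p/2)$ and $n_++n_-=N+\mathsf c^*\mathsf c$.

Let $w^N_{nn'}$ be the squared overlap of $|n_+=n,\,n_-=n'\rangle$ with $|N,\ \mathsf c^*\mathsf c=n+n'-N\rangle$. It is a squared matrix element of the rotation matrix with angle $\pi/4$, in the weight basis of the irreducible representation of $SU(2)$ of dimension $n+n'+1$. Haagerup and Schlichtkrull [HS, Theorem 2.1] proved that all these matrix elements are bounded by a universal constant times $(\text{dimension})^{-1/4}$. Thus
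$$
w^N_{nn'}\lesssim(n+n'+1)^{-1/2}.\tag{5.2}
$$

Let $f\ge0$ be a bounded function on $\mathbb R^2$ with bounded support, and let $\beta=f(h_x,h_y)^{1/2}\alpha$. This function is smooth. We claim that for every $r$,
$$
\int|\beta(y+r,y)|^2dy\le \mathcal I(f)\|\alpha\|^2,\qquad \mathcal I(f)=\sup_{N,p}\frac B{8\pi^2}\sum_{n,n'}w^N_{nn'}\int f(E_n(k),E_{n'}(k-p))\,dk.\tag{5.3}
$$
A magnetic translation in $x$ alone commutes with $h_x$ and $h_y$, so we may take $r=0$.

In a fiber, the $N$-th component of $\beta|_{r=0}$ is the inner product of $\alpha$ with
$$
\Psi_N=f(h_+,h_-)^{1/2}\big(\delta(r)\otimes|N\rangle\big).
$$
These vectors are mutually orthogonal, because $J\Psi_N=N\Psi_N$. The component of $\delta(r_\perp)$ in the level $\mathsf c^*\mathsf c=m$ is
$$
\zeta_m(r_\perp)=\frac B{4\pi}e^{-Br_\perp^2/8}\,\mathrm{La}_m(Br_\perp^2/4),\qquad \|\zeta_m\|^2=\frac B{4\pi},
$$
where $\mathrm{La}_m$ is the Laguerre polynomial. Different $m$ do not interfere, since $N+\mathsf c^*\mathsf c$ commutes with $h_\pm$. So $\|\Psi_N\|^2$ is the expression under the supremum in (5.3), and Bessel's inequality proves the claim.

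Integrating (5.3) against $V(r)$ gives $\|V^{1/2}f(h_x,h_y)V^{1/2}\|\le\|V\|_1\mathcal I(f)$. Monotone convergence removes the support condition.

*The region $|E'|\le\sqrt B$.* Uniformly in $k$,
$$
\sum_{n':\,|E_{n'}(k)|\le\sqrt B}\frac1{t+|E_{n'}(k)|}\lesssim\frac1t+\frac1B\ln\frac{2\sqrt B}t .
$$
By (5.1)–(5.3), this region contributes at most
$$
C\sqrt B\,(t+B\sqrt t)\Big(\frac1t+\frac1B\ln\frac{2\sqrt B}t\Big).
$$
Since $\sqrt t\,\ln(2\sqrt B/t)\lesssim1$, the lemma follows. ∎

**Proof of (1.1).** If $b\le\ell^2$, then $\ell\le L\le\ell+\ln\ell$ and $W(b)\lesssim\min(1,b)\ln\ell$. So Proposition 9 gives (1.1).

Otherwise $\ell=-\ln\sqrt B$ and $T<T':=\sqrt B/\ell$. By (4.2) and (4.3),
$$
\Lambda(T)-\nu W(b)=\Lambda(T')-\nu W(\ell^2)+O(1/\ell).
$$
By Proposition 9, this equals both $\Lambda(T',B)$ and $\langle\Phi_{T'},K(T',\varepsilon,0)\Phi_{T'}\rangle$ up to $O(\eta)$.

The first part of Lemma 10 and Lemma 11, with $t=T'$, give
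$$
K(T,\varepsilon,0)\ge K(T',\varepsilon,0)-C\eta .
$$
This proves the lower bound.

For the upper bound, apply the second part of Lemma 10 successively with $t=2^{-j}T'\ge T$, and sum the bounds of Lemma 11:
$$
\Lambda(T,B)-\Lambda(T',B)\lesssim\sqrt B\ln\frac1T+\sqrt{\frac{B^3}T}+\frac{\ln\ell}\ell .
$$
Since $\ln(1/T)\le3\ln(1/B)+2\sqrt{B^3/T}$, the right side is $\lesssim\eta+\sqrt{B^3/T}$. ∎

**Proof of (1.2).** Let $B=1/(2n+1)$ and $T\le B$. Then $T<T'$ and $E_n(k)=k^2$. On $[0,T]^2$ we have $\Xi_T\ge c/T$ and $\Xi_{T'}\lesssim f_{T'}$. So Lemma 10 improves to
$$
\Xi_T\ge\Xi_{T'}-Cf_{T'}+\frac cT\,1_{[0,T]^2}.
$$
Take the expectation in $V^{1/2}\Phi_{T'}$ at $p=0$. In the last term keep only the subspace $n_+=n_-=n$, $|D_3|\le\sqrt T$, and project the transverse relative variable onto $\zeta_{2n}$. This yields
$$
\mathcal R\ge-C\eta+\frac{cB}T\,w^0_{nn}\int_{|k|\le\sqrt T}\Big|\int\frac{4\pi}B\zeta_{2n}(r_\perp)\,e^{-ikr_3}\,V^{1/2}\varphi_{T'}\,dr\Big|^2dk .
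$$
Here $w^0_{nn}=\binom{2n}n4^{-n}\gtrsim\sqrt B$.

By [AS, 22.14.12 and 22.15.2], $\frac{4\pi}B\zeta_{2n}$ is bounded by $1$ in absolute value and tends to the Bessel function $J_0(|r_\perp|)$ as $B\to0$. That function is the average of $\cos(\theta\cdot r)$ over the equator. Also $V^{1/2}\varphi_{T'}\to V^{1/2}\varphi_0$ in $L^1$.

So the integrand in $k$ tends to $|\langle a_\theta,\varphi_0\rangle|^2=v_0>0$, uniformly for $|k|\le\sqrt B$. The last term is therefore $\gtrsim B^{3/2}T^{-1/2}$. ∎

## 6. Proof of Theorem 3

By §4.2, $1/\lambda=\Lambda(T_c)=\nu L_c+O(1)$, where $L_c=\ln(1/T_c)$. By (4.2), $B_{\rm HW}\lesssim T_c^2$. By the same two facts,
$$
\Lambda(T)-\nu W(b)=\tfrac\nu2\ln(1/B)+O(1)\qquad\text{for }b\ge1.\tag{6.1}
$$

For $T<T_c$ put $b_*=B_{\rm HW}(T)/T^2$, so that $W(b_*)=\ln(T_c/T)$. By (4.1) and (4.3),
$$
\Lambda(T,B)-\frac1\lambda=\nu\big(W(b_*)-W(b)\big)+\mathcal R+O\big(\lambda\min(1,b_*)\big).\tag{6.2}
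$$
If also $B\le T_c$, then $\ell\ge L_c/2$, so $\eta\lesssim\lambda\ln^2\lambda$.

**(a)** Here $T<T_c$, $B\le T_c$ and $b\le(1-\delta)b_*$. By (4.1), $W(b_*)-W(b)\gtrsim\delta\min(1,b_*)$. By (1.1), the right side of (6.2) is positive once the constant in $\delta$ is large.

**(b)** If $T>\delta_0$, then $\lambda\Lambda(T,B)\le\lambda\|V\|_\infty/(2\delta_0)<1$. Otherwise $B\le\delta_0$ and $\sqrt{B^3/T}\le\lambda$, and there are three cases.

* Let $T_c\le T\le\delta_0$. For small $\delta_0$ and $\lambda$, (1.1) and (4.1) give $\mathcal R<\nu W(b)$. Hence $\Lambda(T,B)<\Lambda(T)\le1/\lambda$.
* Let $T<T_c$ and $B\le T_c$. Then $b\ge(1+\delta)b_*$, so $W(b)-W(b_*)\gtrsim\delta\min(1,b)$. By (1.1), the right side of (6.2) is negative.
* Let $T<T_c<B$. Then (6.1) and (1.1) give $\Lambda(T,B)\le\nu L_c/2+C<1/\lambda$.

**(c)** By (6.1) and (1.2), $\Lambda(T,B)\ge c\sqrt{B^3/T}-C$. This exceeds $1/\lambda$ if $T\le c'\lambda^2B^3$ with $c'$ small. ∎

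## 7. Proof of Corollary 4

Absorb $\lambda$ into $V$. In all the stated cases our proofs give $\|K(T,\varepsilon,0)\|>1$, because every trial state used has $p=0$.

The functional of [DHM1] is
$$
\mathcal F(\Gamma)=\operatorname{Tr}(h\gamma)+T\operatorname{Tr}(\Gamma\ln\Gamma)-\langle\alpha,V\alpha\rangle,\qquad 0\le\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix}\le1 .
$$
Here $\Gamma$ denotes a state that is gauge-periodic for the lattice $\sqrt{2\pi/B}\,\mathbb Z^3$. Traces and inner products are per unit volume. The normal state is $\Gamma_0=\operatorname{diag}(f(h),f(-\bar h))$, where $f(E)=(1+e^{E/T})^{-1}$.

The symmetric gauge-periodic kernels that are independent of $X_3$ form a nonzero multiple of the fiber $p=0$. Put
$$
\Xi^E=\Xi_T(h_x,h_y)\,1(h_x\le E)\,1(h_y\le E),\qquad K^E=V^{1/2}\Xi^EV^{1/2}.
$$
By density there are $E<\infty$ and a bounded symmetric gauge-periodic $\Phi$, compactly supported in $r$, with $\langle\Phi,K^E\Phi\rangle>\|\Phi\|^2$.

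Let $\alpha=\Xi^EV^{1/2}\Phi$. This is the kernel of a bounded operator, by Schur's test and the series $\Xi_T(E_1,E_2)=2T\sum_{n\in\mathbb Z}(E_1-i\omega_n)^{-1}(E_2+i\omega_n)^{-1}$. By Cauchy–Schwarz,
$$
\langle\alpha,(\Xi_T(h_x,h_y)^{-1}-V)\alpha\rangle=\langle\Phi,K^E\Phi\rangle-\|K^E\Phi\|^2<0 .
$$

Let $\Gamma_s$ be $\Gamma_0$ with off-diagonal entry $s\alpha$. The perturbation lives in the range of $\operatorname{diag}(1(h\le E),1(\bar h\le E))$. This projection has finite trace per volume, and on its range $\Gamma_0$ is bounded away from $0$ and $1$. So for small $s$ the state $\Gamma_s$ is admissible and $\mathcal F(\Gamma_s)$ is analytic in $s$.

The linear term vanishes. The coefficient of $s^2$ in $T\operatorname{Tr}\Gamma_s\ln\Gamma_s$ is the integral of
$$
T\,\frac{\ln f(E_1)-\ln f(-E_2)}{f(E_1)-f(-E_2)}
$$
against the joint spectral measure of $(h_x,h_y)$ in $\alpha$. That measure is symmetric in $(E_1,E_2)$, and the symmetrization of this function is $1/\Xi_T$. Hence
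$$
\mathcal F(\Gamma_s)-\mathcal F(\Gamma_0)=s^2\langle\alpha,(\Xi_T(h_x,h_y)^{-1}-V)\alpha\rangle+O(s^3),
$$
which is negative for small $s\neq0$. ∎
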